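\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{On the Anticanonical Degrees of Fano Fivefolds and Sixfolds with Conic Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\VV}{\mathcal V}

\begin{document}

\maketitle

\begin{abstract}
We determine the maximal anticanonical degree of a Fano manifold of dimension five or six which has a conic fibration whose base is not fibred any further. The maximum is $14762$ for fivefolds and $354312$ for sixfolds, and it is attained only by the bundle $\PP(\OO\oplus\OO(n-1))$ over $\PP^{n-1}$. The fibration need not be a morphism, and the Picard number is arbitrary. As an application, the problem of the maximal degree in these dimensions is reduced to manifolds having a rational fibration with fibres of dimension at least two.
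\end{abstract}

\section{Introduction}\label{S1}

The degree $(-K_X)^n$ is the most basic numerical invariant of an $n$-dimensional Fano manifold $X$. For example, bounding it is the main step in the proof that Fano manifolds of a given dimension form a bounded family (cf.\ \cite{kmm}). For $n\leq 3$, the projective space has the largest degree. This fails in higher dimensions. As Batyrev observed (cf.\ \cite{de}, \S 5.11), the Fano manifold
\[ B_n=\PP_{\PP^{n-1}}(\OO\oplus\OO(n-1))\quad\mbox{has degree}\quad b_n=\frac{(2n-1)^n-1}{n-1}. \]
Thus $b_5=14762$ and $b_6=354312$, while $\PP^5$ and $\PP^6$ have degrees $7776$ and $117649$. In dimension seven, $B_7$ is in turn surpassed by $\PP_{\PP^5}(\OO^{\oplus 2}\oplus\OO(5))$.

This leads to the following:

\begin{prob}\label{1.1}
Let $X$ be a Fano manifold of dimension $n=5$ or $6$. Does $(-K_X)^n\leq b_n$ hold?
\end{prob}

The general bound of \cite{kmm} is very far from $b_n$. If $\rho(X)=1$, then $(-K_X)^n\leq (n(n+1))^n$ by the work of Campana, Nadel and Koll\'ar--Miyaoka--Mori (cf.\ \cite{de}, Chapter 5). We also recall the following sharp results.

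\begin{thm}\label{1.2}
Let $X$ be a Fano manifold of dimension $n$. Then $(-K_X)^n\leq (n+1)^n$ holds if $n=4$ and $\rho(X)=1$ {\rm (\cite{hw03})}, if $X$ is K\"ahler--Einstein {\rm (\cite{fu})}, or if the tangent bundle is semistable with respect to $-K_X$ {\rm (Lyu--Zhang, cf.\ \cite{by}, \S 3)}.
\end{thm}

Furthermore, Bie and Yu \cite{by} have found sharp bounds for $\Q$-factorial Gorenstein canonical Fano fourfolds of Picard number one. None of these sharp results applies to $B_n$, whose large degree comes from a strongly destabilizing fibration by rational curves. We shall treat a class of manifolds with such a fibration.

\begin{defn}\label{1.3}
Let $X$ be a Fano manifold of dimension $n$. A nonzero effective divisor $M$ is said to be mobile, if $|M|$ has no fixed component. A conic fibration on $X$ is a dominant rational map $\pi: X\dashrightarrow Z$ which restricts to a proper morphism between dense open subsets, with general fibre $f\cong\PP^1$. We say that $\pi$ is maximal, if every mobile divisor $M$ with $M.f=0$ has Iitaka dimension $n-1$.
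\end{defn}

In other words, no rational contraction of $X$ onto a variety of positive dimension less than $n-1$ contracts $f$. For instance, every conic fibration is maximal when $\rho(X)=2$.

Put $a_5=13940$ and $a_6=335023$. Our main result is as follows.

\begin{thm}\label{1.4}
Let $X$ be a Fano manifold of dimension $n=5$ or $6$ which has a maximal conic fibration. Then $(-K_X)^n\leq b_n$. More precisely, either

{\rm (1)} $X\cong B_n$ and $(-K_X)^n=b_n$, or

{\rm (2)} $(-K_X)^n\leq a_n<b_n$.
\end{thm}

We do not solve Problem \ref{1.1} in general. What is left open is the case when $X$ has a rational fibration, over a base of positive dimension, whose fibres have dimension at least two (see Corollary \ref{5.2}).

The proof uses the jet estimate of Lyu--Zhang and Bie--Yu, which bounds the degree by the Harder--Narasimhan slopes of the tangent bundle. Instead of $(-K_X)^{n-1}$, we measure the slopes against a movable class of small degree, composed of $f$ and a horizontal rational curve. Then the degrees of the foliations on $X$ are controlled by a few small integers. For minimal rational curves and $\rho(X)=1$, this way of estimating subsheaves goes back to Hwang \cite{hw98}. The main difficulty here is that the horizontal curves may cover only a divisor.

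In \S \ref{S2}, we establish a numerical criterion for the inequality $(-K_X)^n\leq a_n$, and we introduce the least degree $\delta$ of a horizontal free curve. The cases $\delta\leq 5$ and $\delta\geq 6$ are treated in \S \ref{S3} and \S \ref{S4}. Some consequences are collected in \S \ref{S5}.

For the standard facts on families of rational curves we refer to \cite{ko}. All varieties are complex.

\section{Slopes of the tangent bundle}\label{S2}

From now on, $X$ is a Fano manifold of dimension $n=5$ or $6$, and $L=-K_X$. A class $\alpha\in N_1(X)_\R$ is movable, if $D.\alpha\geq 0$ for all effective divisors $D$. For a torsion free sheaf $\FF$, we write $\FF.\alpha=c_1(\FF).\alpha$. With respect to a movable class, Harder--Narasimhan filtrations exist, and reflexive tensor products of semistable sheaves are semistable (cf.\ \cite{gkp}).

The next lemma is the estimate of \cite{by}, \S 3, where $\alpha$ is a power of an ample class. The proof is the same for movable classes, and we recall it.

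\begin{lem}\label{2.1}
Let $\mu_1\geq\cdots\geq\mu_n$ be the Harder--Narasimhan slopes of $\TT_X$ with respect to a movable class $\alpha$, repeated according to the ranks. If $\mu_n>0$, then
\[ L^n\leq\Bigl(\frac{n+1}{n}\Bigr)^n\frac{(L.\alpha)^n}{\mu_1\cdots\mu_n}. \]
\end{lem}

\begin{proof}
Let $h=h^0(X,mL)$, and let $\KK_i\subset H^0(X,mL)\otimes\OO_X$ be the kernel of the evaluation of the jets of order less than $i$. Then $\KK_i=0$ for $i\gg 0$, and $\KK_i/\KK_{i+1}$ is a subsheaf of $S^i\Omega_X\otimes\OO_X(mL)$. The slopes of this bundle are the numbers $mL.\alpha-\sum u_k\mu_k$, where $u\in\Z_{\geq 0}^n$ and $\sum u_k=i$. The degree of a subsheaf of rank $r$ is at most the sum of the $r$ largest slopes. Since $\KK_0$ has degree zero, there are $h$ distinct vectors $u$ on which the average of $\sum u_k\mu_k$ is at most $mL.\alpha$.

As $t\to\infty$, the number of vectors with $\sum u_k\mu_k\leq t$ is asymptotic to $t^n/(n!\prod\mu_k)$, and the average of $\sum u_k\mu_k$ over them is asymptotic to $nt/(n+1)$. Hence
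\[ mL.\alpha\geq\Bigl(\frac{n}{n+1}+o(1)\Bigr)\Bigl(n!\,h\prod\mu_k\Bigr)^{1/n}. \]
We conclude by letting $m\to\infty$.
\end{proof}

By an algebraic foliation, we mean an algebraically integrable foliation $\FF\subset\TT_X$ of rank $j$ with $0<j<n$. Put $K_\FF=-c_1(\FF)$. There are smooth projective varieties $Y$ and $S$, a birational morphism $p: Y\rightarrow X$, and a fibration $g: Y\rightarrow S$ whose general fibre $G$ is mapped onto the closure of a leaf. We may assume that the reduced exceptional divisor $\Delta$ of $p$ has simple normal crossings, and that it contains every prime divisor whose image in $S$ has codimension at least two. For a very ample divisor $A$ on $S$, the divisor $M_\FF=p_*g^*A$ is mobile.

We need three known results.

(A) Let $\FF\neq\TT_X$ be a nonzero term of the Harder--Narasimhan filtration of $\TT_X$ for a movable class. If all the slopes of $\FF$ are positive, then $\FF$ is an algebraic foliation (\cite{cp}, Theorem 1.1; it is closed under the bracket since $2\mu_{\min}(\FF)>\mu_{\max}(\TT_X/\FF)$).

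(B) Let $B$ be a $\Q$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. If $K_G+B|_G$ is pseudo-effective, then so is $K_\FF+p_*B$ (\cite{cp}, Theorem 3.4; see also \cite{dr}, \S 4).

(C) Let $H$ be a nef divisor on a smooth projective variety $G$, and $\Gamma\subset G$ a curve with $K_G.\Gamma<0$. Then through every point of $\Gamma$ there is a rational curve of $H$-degree at most $(\dim G+1)(H.\Gamma)/(-K_G.\Gamma)$ (\cite{jlr}).

\begin{lem}\label{2.2}
Let $\FF$ be an algebraic foliation of rank $j$, and $\alpha$ a movable class.

{\rm (1)} If $M_\FF.\alpha>0$, then $\FF.\alpha<L.\alpha$.

{\rm (2)} If $j=1$ and $\FF$ is not induced by a conic fibration, then $\FF.\alpha\leq L.\alpha/3$.

{\rm (3)} If $\FF.\alpha>\beta L.\alpha$ for a rational number $\beta>0$, then through a very general point of $X$ there is a rational curve of degree less than $(j+1)/\beta$ which lies in the closure of a leaf.
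\end{lem}

\begin{proof}
Write $K_Y+p^*L=R$. Since $X$ is smooth, $R\geq\Delta$. For an ample $\Q$-divisor $H$ on $X$, we may represent $p^*H$ by a general effective $\Q$-divisor with small coefficients, and apply (B) to $p^*H$ or to $\Delta+p^*H$.

(1) Write $p^*M_\FF=g^*A+E_0$, where $E_0$ is $p$-exceptional. For small rational $\varepsilon>0$, the divisor $H=L-\varepsilon M_\FF$ is ample, and
\[ (K_Y+\Delta+p^*H)|_G\sim_\Q(R+\Delta-\varepsilon E_0)|_G\geq 0. \]
So $K_\FF+L-\varepsilon M_\FF$ is pseudo-effective.

(2) If $G$ is rational, then $\Delta.G\geq 1$, for otherwise $g\circ p^{-1}$ is a conic fibration. In this case $p^*L.G=2+R.G\geq 3$. Thus, whether $G$ is rational or not, $K_G+(\Delta+p^*L/3)|_G$ has non-negative degree. So $K_\FF+L/3$ is pseudo-effective.

(3) By (B), the divisor $K_G+\beta p^*L|_G$ is not pseudo-effective. By \cite{bdpp}, it has negative degree on a covering family of curves of $G$. Now apply (C).
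\end{proof}

A free rational curve $\gamma$ is regarded as a morphism $\PP^1\rightarrow X$, and is taken very general among its deformations. In particular, it avoids any given subset of codimension two. It is said to be standard, if $\gamma^*\TT_X\cong\OO(2)\oplus\OO(1)^{d-2}\oplus\OO^{n+1-d}$, where $d=L.\gamma$. This is the case if $\gamma$ is birational onto its image and the image does not move with two general points fixed (cf.\ \cite{ko}, IV.2.9). Every rational curve through a very general point of $X$ is free.

\begin{lem}\label{2.3}
Let $\gamma$ be a free rational curve, and $\FF$ an algebraic foliation of rank $j$.

{\rm (1)} If $\gamma$ is tangent to $\FF$, then $\FF.\gamma=L.\gamma$. Otherwise $\FF.\gamma\leq L.\gamma-2$.

{\rm (2)} If $\gamma$ is standard, then $\FF.\gamma\leq j+1$. If moreover $\gamma$ is not tangent to $\FF$, then every summand of $\gamma^*\FF$ has degree at most one.
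\end{lem}

\begin{proof}
The sheaf $\FF$ is a subbundle along $\gamma$, and $\gamma^*(\TT_X/\FF)$ is nef. If $\gamma$ is tangent to $\FF$, then it lies in a general fibre of $g$ and avoids $\Delta$, so this quotient is trivial. Otherwise the quotient receives a nonzero map from $\TT_{\PP^1}=\OO(2)$, hence has degree at least two, and $\gamma^*\FF$ injects into $\gamma^*\TT_X/\TT_{\PP^1}$. Both assertions follow.
\end{proof}

\begin{defn}\label{2.4}
A movable class $\alpha$ is said to be connecting, if $M.\alpha>0$ for every mobile divisor $M$. For an integer $c$ with $3\leq c\leq n-1$, let $\varphi_c$ be the concave piecewise linear function on $[0,n]$ whose graph joins the points
\[ (0,0),\quad (1,c-1),\quad (c-1,2c-3),\quad (n,2c-1). \]
\end{defn}

The values $\varphi_c(1),\ldots,\varphi_c(n-1)$ are as follows.
\[
\begin{array}{c|c|c|c}
 & c=3 & c=4 & c=5 \\ \hline
n=5 & 2,\ 3,\ 11/3,\ 13/3 & 3,\ 4,\ 5,\ 6 & \\
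n=6 & 2,\ 3,\ 7/2,\ 4,\ 9/2 & 3,\ 4,\ 5,\ 17/3,\ 19/3 & 4,\ 5,\ 6,\ 7,\ 8
\end{array}
\]

\begin{prop}\label{2.5}
Let $\alpha$ be a connecting class.

{\rm (1)} Every nonzero torsion free quotient of $\TT_X$ has positive degree on $\alpha$.

{\rm (2)} Assume that for some $c$, every algebraic foliation $\FF$ satisfies
\[ \frac{\FF.\alpha}{L.\alpha}\leq\frac{\varphi_c({\rm rank}\,\FF)}{2c-1}. \]
Then $L^n\leq a_n$.
\end{prop}

\begin{proof}
Since $L.\alpha>0$, the part of the Harder--Narasimhan filtration with positive slopes is nonzero. If it were not $\TT_X$, it would be an algebraic foliation by (A), with quotient of non-positive degree. This contradicts Lemma \ref{2.2}(1), and proves (1).

By (A) again, all proper nonzero terms of the filtration are algebraic foliations. Normalize $\alpha$ by $L.\alpha=2c-1$. The vertices of the Harder--Narasimhan polygon lie under the graph of $\varphi_c$, hence so does the whole polygon by concavity. Put $s=n+1-c$. Then $(\mu_1,\ldots,\mu_n)$ is majorized by the vector consisting of one entry $c-1$, of $c-2$ entries $1$, and of $s$ entries $2/s$. By the concavity of the logarithm, $\prod\mu_k\geq (c-1)(2/s)^s$. Lemma \ref{2.1} gives
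\[ L^n\leq\Bigl(\frac{n+1}{n}\Bigr)^n\frac{(2c-1)^n}{c-1}\Bigl(\frac{s}{2}\Bigr)^s. \]
For $n=5$ and $c=3,4$, the integral parts of the right hand side are $13122$ and $13940$. For $n=6$ and $c=3,4,5$, they are $315203$, $333750$ and $335023$.
\end{proof}

In particular, by taking $c=3$, we obtain $L^n\leq a_n$ as soon as some connecting class $\alpha$ satisfies
\begin{equation}\label{eq1}
\frac{\FF.\alpha}{L.\alpha}\leq\frac{2}{5},\ \frac{3}{5},\ \frac{7}{10},\ \frac{4}{5},\ \frac{9}{10}
\end{equation}
for all algebraic foliations of rank $1,2,3,4,5$ respectively.

Until the end of \S \ref{S4}, we fix a maximal conic fibration $\pi: X\dashrightarrow Z$. Its general fibre $f$ is a standard curve of degree two. Let $\TT_\pi$ be the induced foliation, and $M_\pi$ the corresponding mobile divisor. A curve $C$ is said to be horizontal, if $M_\pi.C>0$. Note that a curve which meets a general fibre and is different from it is horizontal. Since $X$ is rationally connected, we may define
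\[ \delta=\min\{L.\gamma\ |\ \gamma\mbox{ is a horizontal free rational curve}\}. \]

The maximality of $\pi$ is used only through the following:

\begin{lem}\label{2.6}
Let $C$ be a member of an irreducible family of horizontal curves whose locus dominates $Z$. Let $M$ be a mobile divisor with $M.f=0$. Then $M.C>0$.
\end{lem}

\begin{proof}
For some $k$, the map given by $|kM|$ has an image of dimension $n-1$. It is defined near a general $f$, and it has $f$ as a connected component of a fibre. Choose $C$ meeting such an $f$. Then $C$ is neither contained in the base locus nor contracted.
\end{proof}

\section{Proof of the case $\delta\leq 5$}\label{S3}

Let $\gamma$ be a horizontal free rational curve of degree $\delta$. By minimality, it is birational onto its image.

\begin{lem}\label{3.1}
If $b=\TT_\pi.\gamma\geq 2$, then $\delta\geq 2b+1$.
\end{lem}

\begin{proof}
We use the graph construction of \cite{bm}. Let $\Sigma_0\subset\PP^1\times X$ be the closure of the union of the curves $\{t\}\times f_{\gamma(t)}$ for general $t$, where $f_x$ denotes the fibre through $x$. The foliation $\TT_\pi$ is regular along $\gamma$. Its local leaves through the graph of $\gamma$ form a smooth branch of $\Sigma_0$, in which the graph has normal bundle $\gamma^*\TT_\pi$. Normalize $\Sigma_0$ and resolve its singularities. We get a smooth rational surface $\Sigma\rightarrow\PP^1$ with general fibre $F$, a section $\sigma$ with $\sigma^2=b$, and a morphism $\nu:\Sigma\rightarrow X$ such that $\nu^*L.\sigma=\delta$ and $\nu^*L.F=2$.

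Since $h^0(\Sigma,\sigma)=b+2$, we have $h^0(\Sigma,\sigma-F)\geq b$. A general member of $|\sigma-F|$ is the sum of a section $\sigma'$ and a vertical divisor. The curve $\nu(\sigma')$ is horizontal, of degree at most $\delta-2$. If $\sigma'$ moved, this curve could be chosen through a very general point of $X$, contrary to the definition of $\delta$. So $\sigma'$ is fixed, and the moving part of $|\sigma-F|$ consists of at least $b-1$ fibres. Hence $\delta\geq\nu^*L.\sigma'+2b\geq 2b+1$.
\end{proof}

\begin{lem}\label{3.2}
Assume that $\delta\leq 5$ and that $M.\gamma=0$ for a mobile divisor $M$. Then $M.f>0$ and $\gamma$ is standard.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{2.6}. Suppose that $\gamma$ moves with two very general points $x,y$ fixed. By bend-and-break, it degenerates to a connected, reducible or non-reduced cycle of rational curves through $x$ and $y$. The components through $x$ or $y$ are free of degree less than $\delta$, so they are the disjoint fibres $f_x$ and $f_y$. Since $\delta\leq 5$, the cycle is $f_x+f_y+l$, where $l$ is a curve of degree one meeting $f_x$. Then $M.l=-2M.f<0$, so $l$ lies in the base locus of $|M|$. But the general fibre $f_x$ avoids this base locus, a contradiction.
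\end{proof}

\begin{thm}\label{3.3}
If $\delta\leq 5$, then $L^n\leq a_n$.
\end{thm}

\begin{proof}
We shall find a connecting class $\alpha$ satisfying (\ref{eq1}). Let $\FF$ be an algebraic foliation of rank $j$.

(\ref{3.3}.1) Assume that $\gamma$ is connecting, and put $\alpha=\gamma$.

By Lemmas \ref{2.2}(1) and \ref{2.3}, we have $\FF.\gamma\leq\delta-2\leq 3\delta/5$. It remains to consider $j=1$ and $\delta\geq 4$. Then $\TT_\pi$ is the only foliation induced by a conic fibration, since the fibres of another one would be horizontal of degree two. Lemma \ref{2.2}(2) applies if $\FF\neq\TT_\pi$, and Lemma \ref{3.1} gives $\TT_\pi.\gamma\leq 2\delta/5$.

In the remaining cases, there is a mobile divisor $M$ with $M.\gamma=0$, and $\gamma$ is standard. We take for $\alpha$ a positive combination of $\gamma$ and $f$, which is connecting by Lemma \ref{2.6}. In particular, $\gamma$ and $f$ are not both tangent to $\FF$. Recall that $\FF.f=2$ if $f$ is tangent to $\FF$, and $\FF.f\leq 0$ otherwise.

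(\ref{3.3}.2) Assume that $\delta\geq 3$, and put $\alpha=\gamma+f$.

We claim that $\FF.\alpha\leq\min\{j+1,\delta\}$. If $f$ is not tangent to $\FF$, this follows from Lemma \ref{2.3}. Otherwise $\FF.\gamma\leq\delta-2$, and all summands of $\gamma^*\FF$ have degree at most one. The map given by $|M|$ is defined near $\gamma$ and contracts it, so its differential kills the positive part of $\gamma^*\TT_X$. It does not kill $\gamma^*\TT_\pi\subset\gamma^*\FF$, because $M.f>0$. So $\gamma^*\FF$ is not ample, and $\FF.\gamma\leq j-1$. This proves the claim. As $L.\alpha=\delta+2$, the inequalities (\ref{eq1}) follow.

(\ref{3.3}.3) Assume that $\delta=2$ and that $\gamma$ is not the general fibre of a conic fibration. Put $\alpha=\frac{3}{2}\gamma+f$.

Here $L.\alpha=5$. If $\gamma$ is not tangent to $\FF$, then $\FF.\alpha\leq 2$. If it is tangent, then $j\geq 2$ and $\FF.\alpha\leq 3$. So (\ref{eq1}) holds.

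(\ref{3.3}.4) Assume that $\gamma$ is the general fibre of a conic fibration $\pi': X\dashrightarrow Z'$, and put $\alpha=\gamma+f$.

Here $L.\alpha=4$ and $\FF.\alpha\leq 2$, so we only have to exclude $j=1$, $\FF.\alpha=2$. This would mean that $\TT_\pi.\gamma=0$ or $\TT_{\pi'}.f=0$. The argument is the same for both, so suppose that $\TT_\pi.\gamma=0$. The image of $\TT_\pi$ in the trivial normal bundle of $\gamma$ is then constant. Hence the saturation of $\TT_\pi+\TT_{\pi'}$ is the inverse image of a rank one distribution on $Z'$, and is a foliation. Since it contains $\TT_\pi$, it is also the inverse image of a foliation on $Z$. Its normal sheaf is therefore trivial on both $\gamma$ and $f$, which contradicts Proposition \ref{2.5}(1).
\end{proof}

\section{Proof of the case $\delta\geq 6$}\label{S4}

Following \cite{kmm}, we choose an irreducible component $\VV$ of the space of rational curves on $X$, of minimal degree among those whose members are horizontal and whose locus dominates $Z$. Let $C$ be a general member of $\VV$, and $E$ the closure of its locus. Then either $E=X$, or $E$ is a prime divisor with $E.f\geq 1$.

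For a general point $w\in E$, the subfamily $\VV_w$ of curves through $w$ is proper. Indeed, a reducible or non-reduced limit would have a horizontal component of smaller degree meeting the general fibre $f_w$. The curves of smaller degree form finitely many families, so this contradicts the choice of $\VV$. Consequently, the locus of $\VV_w$ has dimension $\dim\VV_w+1$ by bend-and-break, and all curves in this locus are numerically proportional to $C$ (cf.\ \cite{ko}, II.4.21).

\begin{lem}\label{4.1}
If $\delta\geq 6$ and $E=X$, then $L^n\leq a_n$.
\end{lem}

\begin{proof}
The curve $C$ is standard of degree at least six, and $\alpha=C+f$ is connecting with $L.\alpha\geq 8$. The curves $C$ and $f$ are not both tangent to an algebraic foliation $\FF$ of rank $j$. Hence $\FF.\alpha\leq j+2$ by Lemma \ref{2.3}, and (\ref{eq1}) holds.
\end{proof}

We assume from now on that $E$ is a divisor. Let $\nu:\widetilde E\rightarrow E$ be a resolution, and denote the lift of $C$ by the same letter. It is a standard curve on $\widetilde E$. Put
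\[ c=-K_{\widetilde E}.C,\qquad e=c-L.C. \]
Then $\dim\VV=c+n-4$, and the locus of $\VV_w$ has dimension $c-1$. In particular $c\leq n$.

\begin{lem}\label{4.2}
We have $1\leq e\leq c-1$ and $E.C\geq -e$. The class $C+tf$ is connecting for every $t\geq e$.
\end{lem}

\begin{proof}
The inequalities $\dim\VV\geq L.C+n-3$ and $L.C\geq 1$ give the bounds for $e$. The variety $E$ is a local complete intersection, and $C$ meets its smooth locus. By \cite{ko}, II.1.3,
\[ c+n-1=\dim_{[C]}{\rm Hom}(\PP^1,E)\geq (L-E).C+n-1, \]
that is, $E.C\geq -e$. So $C+tf$ is non-negative on $E$. Any other prime divisor is non-negative on both $C$ and $f$. Thus $C+tf$ is movable, and it is connecting by Lemma \ref{2.6}.
\end{proof}

Since $C$ is not free, it may meet the singular locus of a foliation. The next lemma replaces Lemma \ref{2.3}.

\begin{lem}\label{4.3}
Let $\FF\supset\TT_\pi$ be an algebraic foliation of rank $j$, and $\QQ=\TT_X/\FF$. Then $\QQ.C\geq\max\{2,c+1-j\}$.
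\end{lem}

\begin{proof}
At its general point, $E$ is transversal to $f$.

(\ref{4.3}.1) We show that $\QQ.C\geq 2$.

Regard $C$ as a morphism from $\PP^1$. Let $\mathcal A\subset C^*\TT_X$ be the line subbundle which is generically equal to $\TT_\pi$. The quotient $C^*\TT_X/\mathcal A$ is generically generated by the nef bundle $C^*\TT_{\widetilde E}$, so it is nef. To the graph of $C$ in $\PP^1\times X$, attach the curves $\{t_i\}\times f_{C(t_i)}$ at $k$ general points $t_i$.

By \cite{ghs}, \S 2, the normal bundle of this comb restricts to $\OO(1)\oplus\OO^{n-1}$ on each tooth, and to an extension of $C^*\TT_X/\mathcal A$ by $\mathcal A(\sum t_i)$ on the handle. For large $k$, it is thus globally generated with vanishing $H^1$. So the comb deforms to the graph of a free rational curve $\gamma$ of class $C+kf$.

Since $M_\FF.f=0$, Lemma \ref{2.6} gives $M_\FF.\gamma>0$. By Lemmas \ref{2.2}(1) and \ref{2.3}, we get $\QQ.C=\QQ.\gamma\geq 2$.

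(\ref{4.3}.2) We show that $\QQ.C\geq c+1-j$, where we may assume $j\leq c-1$.

By transversality, $\FF$ induces a foliation $\FF'$ of rank $j-1$ on $\widetilde E$. The map $\bigwedge^{n-j}\TT_{\widetilde E}\rightarrow\nu^*\det\QQ$ is nonzero and factors through $\det(\TT_{\widetilde E}/\FF')$. Since $C$ covers $\widetilde E$, we have $\QQ.C\geq c-\FF'.C$. The locus of $\VV_w$ has dimension $c-1>j-1$, so $C$ is not tangent to $\FF'$. Hence $C^*\FF'$ injects into the normal bundle of the standard curve $C\subset\widetilde E$, and $\FF'.C\leq j-1$.
\end{proof}

\begin{prop}\label{4.4}
If $\delta\geq 6$ and $c\leq n-1$, then $L^n\leq a_n$.
\end{prop}

\begin{proof}
Put $\alpha_0=C+ef$ and $\alpha=\alpha_0+\frac{1}{2}(c-1-e)f$. Both classes are connecting, $\alpha_0$ is integral, and
\[ L.\alpha_0=c+e\leq 2c-1=L.\alpha. \]
Let $\FF$ be an algebraic foliation of rank $j$. If $\FF\supset\TT_\pi$, then $\TT_X/\FF$ has degree zero on $f$, and Lemma \ref{4.3} gives
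\begin{equation}\label{eq2}
\FF.\alpha\leq\min\{c+j-2,\ 2c-3\}.
\end{equation}

Otherwise $\FF.f\leq 0$, so that $\FF.\alpha\leq\FF.\alpha_0$. A rational curve through a very general point which lies in the closure of a leaf is then horizontal and free, hence has degree at least six. We apply Lemma \ref{2.2}(3) with $\beta=(j+1)/6$, and Lemma \ref{2.2}(1), to the integral class $\alpha_0$. This gives
\begin{equation}\label{eq3}
\FF.\alpha\leq\min\Bigl\{\Bigl\lfloor\frac{(j+1)(2c-1)}{6}\Bigr\rfloor,\ 2c-2\Bigr\}.
\end{equation}
For $j=1,\ldots,5$, the right hand side of (\ref{eq3}) takes the following values.
\[
\begin{array}{c|c|c|c}
c=2 & c=3 & c=4 & c=5 \\ \hline
1,\ 1,\ 2,\ 2,\ 2 & 1,\ 2,\ 3,\ 4,\ 4 & 2,\ 3,\ 4,\ 5,\ 6 & 3,\ 4,\ 6,\ 7,\ 8
\end{array}
\]
If $c=2$, then $L.\alpha=3$, and (\ref{eq1}) follows from (\ref{eq2}) and (\ref{eq3}). If $c\geq 3$, both bounds are at most $\varphi_c(j)$, and Proposition \ref{2.5} applies.
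\end{proof}

When $c=n$, the jet estimate is not sharp enough, and we count sections directly. The use of an extremal ray positive on $E$ in the next proof follows \cite{bcw}.

\begin{prop}\label{4.5}
If $c=n$, then $X\cong B_n$ or $L^n\leq a_n$.
\end{prop}

\begin{proof}
The curves of $\VV_w$ cover $E$. So all curves in $E$ are numerically proportional to $C$ in $X$. Furthermore, a nonzero section of a line bundle $N$ on $E$ has multiplicity at most $N.C$ at the smooth point $w$. Hence, if $N$ has a nonzero section,
\begin{equation}\label{eq4}
h^0(E,N)\leq\binom{N.C+n-1}{n-1}.
\end{equation}

Filter $H^0(X,mL)$ by the order $i$ of vanishing along $E$. The $i$-th graded piece embeds in $H^0(E,(mL-iE)|_E)$. It is zero for $i>2m$, because $mL-iE$ is then negative on $f$. Summing (\ref{eq4}) over $i$ and letting $m\to\infty$, we obtain
\begin{equation}\label{eq5}
L^n\leq n\int_0^2\max\{0,\ L.C-tE.C\}^{n-1}dt.
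\end{equation}
If $E.C\geq 2-n$, put $e'=\min\{e,n-2\}$. Then $L.C\leq n-e'$ and $-E.C\leq e'$, so
\[ L^n\leq\frac{(n+e')^n-(n-e')^n}{e'}\leq\frac{(2n-2)^n-2^n}{n-2}. \]
The last number is $10912$ for $n=5$ and $249984$ for $n=6$. Thus we may assume that $E.C=1-n$, and then $L.C=1$ by Lemma \ref{4.2}.

Since $X$ is Fano, there is an extremal ray $\R_+[l]$ with $E.l>0$. It contains no curve of $E$, while every nontrivial fibre of its contraction meets $E$. So all fibres have dimension at most one. By \cite{wi}, Theorem 1.2, the contraction $\psi: X\rightarrow X'$ has a smooth target, and it is either the blow-up of a submanifold of codimension two or a conic bundle.

(\ref{4.5}.1) $\psi$ is a blow-up, with exceptional divisor $D$.

Let $l$ be a nontrivial fibre, so that $L.l=1$, $D.l=-1$ and $E.l\geq 1$. For $i>m$, every section of $mL-iE$ vanishes along $D$ to order at least $i-m$. The divisor $D$ is different from $E$ and meets it, so $D.C\geq 1$. Applying (\ref{eq4}) to $mL-iE-(i-m)D$ for $i>m$, we can improve (\ref{eq5}) to
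\[ L^n\leq n\int_0^1(1+(n-1)t)^{n-1}dt+n\int_1^2(2+(n-2)t)^{n-1}dt. \]
The right hand side is $10662$ for $n=5$ and $247667$ for $n=6$.

(\ref{4.5}.2) $\psi$ is a conic bundle, with general fibre $l$.

If $E.l\geq 2$, then the integral in (\ref{eq5}) may be stopped at $t=1$, and $L^n\leq (n^n-1)/(n-1)<a_n$.

Assume that $E.l=1$. A component of a degenerate fibre would have intersection number $1/2$ with $E$, so $\psi$ is a $\PP^1$-bundle. The morphism $E\rightarrow X'$ is finite and birational, hence an isomorphism. Since $(L-E).C=nL.C$, we have $-K_E\equiv nL|_E$. By the Kobayashi--Ochiai theorem, $E\cong\PP^{n-1}$, and its normal bundle is $\OO(1-n)$. The exact sequence
\[ 0\rightarrow\OO\rightarrow\psi_*\OO_X(E)\rightarrow\OO(1-n)\rightarrow 0 \]
on $\PP^{n-1}$ splits. Therefore $X\cong B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.4}]
If $\delta\leq 5$, we apply Theorem \ref{3.3}. If $\delta\geq 6$, we apply Lemma \ref{4.1} when $E=X$, and Propositions \ref{4.4} and \ref{4.5} when $E$ is a divisor.
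\end{proof}

\section{Applications}\label{S5}

We first record two situations in which a conic fibration is automatically maximal.

\begin{cor}\label{5.1}
Let $X$ be a Fano manifold of dimension $n=5$ or $6$ such that either

{\rm (i)} $\rho(X)=2$ and $X$ has a conic fibration, or

{\rm (ii)} $X$ is a conic bundle over a manifold of Picard number one.

\noindent Then $(-K_X)^n\leq b_n$, with equality if and only if $X\cong B_n$.
\end{cor}

\begin{proof}
Let $M$ be a mobile divisor with $M.f=0$. In case (i), $M$ is $\Q$-linearly equivalent to a positive multiple of $M_\pi$. In case (ii), a general member of $|M|$ has no component over the discriminant locus. So it is the pull-back of a nonzero effective divisor on the base, which is ample. In both cases $M$ has Iitaka dimension $n-1$, and Theorem \ref{1.4} applies.
\end{proof}

Finally, we state the reduction of Problem \ref{1.1}.

\begin{cor}\label{5.2}
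Let $X$ be a Fano manifold of dimension $n=5$ or $6$ with $(-K_X)^n>a_n$. Then either $X\cong B_n$, or $X$ has a rational contraction onto a variety $Z$ with $1\leq\dim Z\leq n-2$.
\end{cor}

\begin{proof}
By \cite{bchm}, Corollary 1.3.2, $X$ is a Mori dream space. So every mobile divisor becomes semi-ample on a small modification $X^+$ of $X$, and defines a rational contraction. Assume that the second alternative fails. Then every mobile divisor has Iitaka dimension at least $n-1$.

Suppose that one of them has Iitaka dimension $n-1$. The general fibre of its contraction is a curve which avoids the locus where $X^+$ differs from $X$, since this locus has codimension at least two. It is rational, because $-K_X$ is big. We obtain a maximal conic fibration, and $X\cong B_n$ by Theorem \ref{1.4}.

Otherwise all mobile divisors are big. Let $\gamma$ be a free rational curve of minimal degree $d$. It is standard and connecting. By Lemmas \ref{2.2}(1) and \ref{2.3}, an algebraic foliation of rank $j$ has degree at most $\min\{j,d-2\}$ on $\gamma$. Hence (\ref{eq1}) holds for $\alpha=\gamma$, and $(-K_X)^n\leq a_n$, a contradiction.
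\end{proof}

\begin{rem}\label{5.3}
We have used that the fibres are curves in order to know that the locus of $\VV$ has codimension at most one. For fibres of higher dimension this can fail, and we have no substitute for Lemma \ref{4.2}. So Problem \ref{1.1} remains open for the second alternative of Corollary \ref{5.2}.
\end{rem}

\end{document}
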